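\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\io}{\iota}
\newcommand{\si}{\sigma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Nb}{\N_\bot}
\newcommand{\B}{\mathcal{B}}
\newcommand{\lex}{\sqsubseteq}
\newcommand{\lop}{\sqsubseteq_{op}}
\newcommand{\cpt}{\uparrow}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rd}{\operatorname{read}}
\newcommand{\ch}{\operatorname{chain}}
\newcommand{\sq}{\operatorname{square}}
\newcommand{\Pb}{\mathcal{P}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Y}{\mathsf{Y}}
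\newcommand{\case}{\mathsf{case}}
\newcommand{\code}[1]{\mathord{\#}#1}

\title{On the Full Abstraction Problem for\\ Berry's Bidomain Model of PCF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bidomains carry an extensional and a stable order. Berry introduced them in the
late 1970s as an approach to the fully abstract model of PCF, and M\"uller showed that this
model does not consist of bidomains. We solve the converse problem, to find a
language for which the bidomain model of PCF is fully abstract.\\
1) The model has a universal type: every type is a computable retract of
$(\io\to\io\to\io)\to\io$.\\
2) The model is fully abstract for PCF with one new effective operator of third
order, a lookup in finite tables. With a recursively enumerable version of this
operator, the definable elements are exactly the computable ones. Both of Berry's
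conjectures about the stable order, which fail for PCF, hold for these languages.\\
3) The type orders are optimal: no first-order type is universal, and no set of
operators of at most second order makes the model fully abstract.
\end{abstract}

\section{Introduction}

PCF is the call-by-name simply typed lambda calculus with arithmetic and
recursion \cite{Plotkin}. We write $M\lop N$ if every program that returns a number
still returns it when the subterm $M$ is replaced by $N$. A model is
\emph{fully abstract} if this preorder agrees with the order of the denotations.
If it does not, one can either remove elements from the model or add operators to
the language. Plotkin took the second way for Scott's continuous model. It becomes
fully abstract with a parallel conditional, and with a further existential operator
all its computable elements become definable.

Berry took the first way \cite{Berry78,Berry,BCL}. His stable functions exclude the
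parallel or. They require a new order on functions, the \emph{stable order} $\le$,
and the resulting model contains functionals that are not monotone for the pointwise
or \emph{extensional order} $\lex$. So he combined the two. A \emph{bidomain} has
both orders, and its morphisms respect both. This gives an order-extensional model
$\B$ of PCF in which all functions are stable. Berry conjectured that Milner's fully
abstract model \cite{Milner} also consists of bidomains, and that its stable order
is the image of the syntactic order of terms. M\"uller \cite{Mueller} refuted both
conjectures, at the type $(\io\to\io\to\io)\to\io$.

So bidomains do not describe PCF. Which language do they describe? For the other
classical models the answer is known:
\begin{center}
\begin{tabular}{lll}
model & operators added to PCF & \\ \hline
continuous functions & parallel conditional & Plotkin \cite{Plotkin}\\
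sequential algorithms & $\mathsf{catch}$, errors & Cartwright, Curien, Felleisen \cite{CCF}\\
strongly stable functions & the functional $H$ & Longley \cite{LongleySR}\\
stable functions & $\mathsf{gor}$, $\mathsf{strict?}$ & Paolini \cite{Paolini}
\end{tabular}
\end{center}
For bidomains there are answers when every domain has a greatest element. Stable
functions are then sequential. Laird \cite{Laird05} proved that all elements of the
bidomain model of \emph{unary} PCF are definable, by retracting every type onto a
first-order type; see \cite{Laird21} for languages with errors and choice. M\"uller
used these retractions to prove Berry's conjectures for unary PCF. With incompatible
values, stable functions need not be sequential, and we will see that such
retractions do not exist. One can of course add a constant for every finite element
of every type. To our knowledge it has not been known whether finitely many
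constants suffice, or even constants of bounded order.

\medskip
We prove the following.

\medskip\noindent
\textbf{1)} \emph{In $\B$, every type is a computable retract of
$(\io\to\io\to\io)\to\io$} (Theorem~\ref{t:universal}).

So the type of M\"uller's counter-examples to the two conjectures is universal in
Berry's model.

\medskip\noindent
\textbf{2)} \emph{$\B$ is fully abstract for PCF extended by one effective constant
$\T$ of third order. For a second constant $\E$ of the same type, the elements
definable in PCF$+\E$ are exactly the computable elements of $\B$}
(Theorems~\ref{t:definable} and~\ref{t:fa}).

The operator $\T$ applies its argument to finitely many test terms and looks up the
results in a finite table. For $\E$ the table may be enumerated by a program. Both
of Berry's conjectures become true for these languages (Theorem~\ref{t:berry}).
There are two further contrasts with PCF itself. The finite parts of this fully
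abstract model can be computed, which is impossible for PCF by Loader's theorem
\cite{Loader}. And its computable elements are $\lambda$-definable from finitely
many of them, whereas the PCF-computable functionals have no finite basis
\cite{LongleyRec}.

\medskip\noindent
\textbf{3)} \emph{No set of constants of at most second order makes $\B$ fully
abstract, and no first-order type is universal} (Theorems~\ref{t:second}
and~\ref{t:first}).

For comparison, first-order operators suffice for the continuous model and
second-order operators for the stable model.

\medskip
The idea for 1) is this. The set of arguments on which a functional $F$ returns a
given number is closed under two operations: going up in $\lex$, and taking the meet
of two stably compatible elements. These can alternate any number of times. We
construct a morphism $\pi$ from the binary first-order functions to the arguments of
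$F$, such that every step of this kind can be lifted backwards along $\pi$. A binary
function is read as a stack that records the history of the steps. Then we recover
$F$ from $F\circ\pi$ by testing it on \emph{all} histories of an argument. A
numbering of the finite elements shows that finitely many histories are enough.

Several ideas come from earlier work. Proving definability through a universal type
is the method of Longley \cite{LongleySR,LongleyU} and Laird \cite{Laird05,Laird07};
it goes back to universal domains such as Plotkin's \cite{PlotkinT}. Our
Lemma~\ref{l:descent} is a numerical form of the factorization and finiteness
properties of the bistructures of Curien, Plotkin and Winskel \cite{CPW}. The
counter-example for 3) is a higher-order relative of the functional that separates
the left from the right sequential or (see \cite{JimMeyer}), and its proof uses a
Kripke logical relation \cite{JungTiuryn,OHearnRiecke}.

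The constant $\T$ is not a finite element, as the parallel or is. We do not decide
whether finitely many finite elements could replace it.

The sections are as follows.
\begin{enumerate}[1.]
\setcounter{enumi}{1}
\item PCF and its bidomain model: definitions and Berry's basic results.
\item A numbering of the finite elements: it controls the interplay of the two orders.
\item Stacks: first-order descriptions of elements of any type.
\item The universal type: the retraction.
\item Definability and full abstraction: the operators $\T$ and $\E$.
\item Berry's conjectures hold for the extended language.
\item The type orders cannot be lowered: two counter-examples.
\item Outlook.
\end{enumerate}

\section{PCF and its bidomain model}

We use the syntax of \cite{Mueller}. The types are built from $\io$ (natural numbers)
by $\to$. Their \emph{order} is given by $\ord(\io)=0$ and
$\ord(\si\to\tau)=\max(\ord(\si)+1,\ord(\tau))$. The terms are built by abstraction,
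application and the fixpoint operator $\Y$ from variables, numerals, successor,
predecessor, a conditional that tests for $0$, and an undefined term $\bot$ of each
type. We write $\case_i\,M\,N_0\ldots N_i$ for the $\Y$-free term that evaluates
$N_j$ if $M$ has the value $j\le i$, and diverges otherwise. The \emph{syntactic
order} $M\prec N$ holds if $N$ arises from $M$ by substituting terms for some
occurrences of $\bot$. A \emph{program} is a closed term of type $\io$, and
$M\Downarrow k$ is call-by-name evaluation of programs.

\begin{defi}
The sets $\B^\si$ with the orders $\lex$ and $\le$ are defined by recursion on $\si$.
A \emph{domain} is a finite product of such sets, ordered componentwise. We write
$\sqcap$ for the glb with respect to $\lex$, and $x\cpt y$ (\emph{compatible}) if
$x,y$ have an upper bound with respect to $\le$. A \emph{morphism} between domains is
a function $f$ that is $\lex$-continuous, $\le$-monotone, and satisfies
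$f(x\sqcap y)=fx\sqcap fy$ for $x\cpt y$.

$\B^\io=\Nb$, with the flat order as both $\lex$ and $\le$.

$\B^{\si\to\tau}$ is the set of morphisms $\B^\si\to\B^\tau$. The order $\lex$ is
pointwise, and
\[ f\le g \iff \text{for all } x\le y:\quad fx\le gy \ \text{ and }\ fx=fy\sqcap gx. \]
The \emph{projection} $\psi_i$ on $\Nb$ keeps the numbers $\le i$ and sends all other
elements to $\bot$. On functions it is $\psi_i f=\psi_i\circ f\circ\psi_i$.
\end{defi}

\begin{thm}[Berry \cite{Berry}, see also \cite{BCL,CPW}]\label{t:basic}
The domains are bidomains. With the morphisms they form a cartesian closed category
and a model of PCF, where $\Y$ gives least fixpoints. In particular, in every domain:
\begin{enumerate}[(1)]
\item $\lex$ is a bounded complete algebraic cpo. Binary glbs and directed lubs of
functions are pointwise.
\item $x\le y$ implies $x\lex y$. For $x\cpt y$, the element $x\sqcap y$ is also the
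$\le$-glb, and there is a $\le$-lub $x\vee y$, which is pointwise for functions.
The $\lex$-lub of a $\le$-directed set is also its $\le$-lub.
\item The $\psi_i$ are idempotent morphisms with finite images,
$\psi_0\le\psi_1\le\ldots$, and their lub is the identity.
\end{enumerate}
\end{thm}

The \emph{finite} (compact) elements are those in the image of some $\psi_i$. That
image is downward closed for $\le$. So a finite element has only finitely many
elements stably below it, and they are finite. We write $a<b$ for $a\le b$, $a\ne b$.

For $\si=\si_1\to\ldots\to\si_n\to\io$ let
$A^\si=\B^{\si_1}\times\ldots\times\B^{\si_n}$. We identify $\B^\si$ with the set of
morphisms $A^\si\to\Nb$. The letter $k$ always stands for a number, never for $\bot$.
By the definition, a function $f$ from a domain to $\Nb$ is a morphism iff:
\begin{enumerate}[(M1)]
\item if $fx=k$ and $x\lex y$, then $fy=k$;
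\item if $fx=k$, then $fa=k$ for some finite $a\lex x$;
\item if $x\cpt y$ and $fx=fy=k$, then $f(x\sqcap y)=k$.
\end{enumerate}
If $fx=k$, there is a $\le$-least $a\le x$ with $fa=k$, and it is finite. We call
$a\mapsto k$ the \emph{token} of $f$ at $x$. The \emph{trace} $\tr f$ is the set of all
tokens of $f$. Two tokens of $f$ with compatible arguments are equal. As usual,
$f\le g$ iff $\tr f\subseteq\tr g$; compatible meets and joins are intersections and
unions of traces; and $f$ is finite iff $\tr f$ is finite. We often denote a function
by its trace.

\begin{exa}\label{e:four}
In $\B^{\io\to\io}$ let
\[ y_0=\{0\mapsto0\},\quad y_1=\{0\mapsto0,\,1\mapsto1\},\quad
   y_2=\{0\mapsto0,\,2\mapsto2\},\quad y_\top=\{\bot\mapsto0\}. \]
Then $y_1\cpt y_2$ and $y_1\sqcap y_2=y_0\lex y_\top$. So a morphism that returns $k$
on $y_1$ and $y_2$ must return $k$ on $y_\top$, although $y_\top$ has no common
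$\lex$-upper bound with either of them.
\end{exa}

We call $q\in\B^{\io\to\io}$ \emph{lazy} if it has the token $\bot\mapsto0$ (it is the
constant $0$), and \emph{eager} if it has the token $0\mapsto0$ (so $q\bot=\bot$ and
$q0=0$). Each of these properties is preserved by going up in $\le$ and by compatible
meets. Now let $q\lex q'$. If $q$ is lazy, so is $q'$. If $q$ is eager, then $q'$ is
eager or lazy, and it can be lazy only if $q$ returns no positive number.

\section{A numbering of the finite elements}

The closure steps (M1) and (M3) go in opposite directions, one up and one down. We
give a numbering of the finite elements that decreases in both, provided that the
step up is made no larger than necessary.

\begin{defi}
The \emph{code} $\code a$ of a finite element is defined by recursion on types:
\[ \code{(a_1,\ldots,a_n)}=\prod_{j=1}^n \mathrm{pr}_j^{\,\code{a_j}},\qquad
   \code{(a\mapsto k)}=2^{\code a}\,3^k,\qquad
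   \code f=\sum_{\theta\in\tr f}2^{\code\theta}, \]
where $\mathrm{pr}_j$ is the $j$-th prime. (For the type $\io$ the argument $a$ is the
empty tuple.)
\end{defi}

In each domain the code is injective.

\begin{lem}[Descent Lemma]\label{l:descent}
Let $a$ be a finite element of a domain.
\begin{enumerate}[(1)]
\item If $b<a$, then $\code b<\code a$.
\item If $a\lex x$, then there is a finite $b$ with $a\lex b\le x$ and
$\code b\le\code a$.
\end{enumerate}
\end{lem}

\begin{proof}
Both statements pass from factors to products, componentwise. For $\B^\si$, (1) is
clear from the inclusion of traces. We prove (2) by induction on $\si$, so we may use
it for $A^\si$.

Let $f\lex g$ in $\B^\si$ with $f$ finite. If $f\le g$, then $f$ itself will do.
Otherwise let $m$ be the greatest code of a token in $\tr f\setminus\tr g$, and put
\[ \Theta=\{\,\theta\in\tr g \mid \theta\in\tr f \text{ or } \code\theta<m\,\}. \]
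This set is finite. Define $f'x=k$ iff $gx=k$ and the token of $g$ at $x$ is in
$\Theta$. Then $f'$ satisfies (M2). It satisfies (M3), because $g$ has the same token
at $x$, $y$ and $x\sqcap y$ when $x\cpt y$ and $gx=gy=k$.

\emph{If $fx=k$, then $f'x=k$.} Let $a\mapsto k$ be the token of $f$ at $x$. As
$ga=k$, the token of $g$ at $x$ is $a'\mapsto k$ with $a'\le a$. If $a'=a$, it is in
$\Theta$. If $a'<a$, then $a\mapsto k$ is not a token of $g$, so its code is at most
$m$. By (1) the code of $a'\mapsto k$ is less than $m$, and again it is in $\Theta$.

\emph{$f'$ satisfies} (M1). Let $f'x=k$ by the token $a\mapsto k$ in $\Theta$, and let
$x\lex y$. If this token is in $\tr f$, then $fy=k$, and $f'y=k$ by the previous
paragraph. Otherwise its code is less than $m$. By the induction hypothesis there is a
finite $b$ with $a\lex b\le y$ and $\code b\le\code a$. Then $gb=k$, so the token of
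$g$ at $y$ is $b'\mapsto k$ with $b'\le b$. Its code is less than $m$, so $f'y=k$.

Hence $f'$ is a morphism with trace $\Theta$, and $f\lex f'\le g$. The traces of $f$
and $f'$ have the same tokens of code greater than $m$, and the token of code $m$ is
only in $\tr f$. So $\code{f'}<\code f$.
\end{proof}

The finite structures $\psi_i(\B^\si)$ arise from $\{\bot,0,\ldots,i\}$ by the same
construction as $\B^\si$ from $\Nb$, so they can be computed from $\si$ and $i$.
Therefore we can decide which numbers are codes. On finite elements we can decide
$\lex$, $\le$ and $\cpt$, and compute $\sqcap$, $\vee$ and application.

\begin{defi}
An element $x$ is \emph{computable} if the set of codes of the finite $a\lex x$ is
recursively enumerable (r.e.). A morphism between domains is computable if its curried
components are.
\end{defi}

This is the standard notion for effectively given Scott domains. An element
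$f\in\B^\si$ is computable iff the relation $fa=k$, for finite $a\in A^\si$, is r.e.
The computable elements are closed under application and contain the combinators, the
constants of PCF and the fixpoint operators. So a closed term with computable
constants has a computable denotation.

\section{Stacks}\label{s:stacks}

From now on let
\[ \varrho=\io\to\io\to\io,\qquad \upsilon=\varrho\to\io,\qquad
   P=\B^\varrho,\qquad U=\B^\upsilon. \]
We want to describe the elements of an arbitrary domain by elements of $P$.

The intuition: a description is a stack of frames. We go up in the stable order by
writing into a frame. We go \emph{down} in the extensional order by pushing an empty
frame. Then popping a frame is a step up in $\lex$, and it must be possible only as long as
nothing has been written there. Unary functions have such a mechanism: in
Example~\ref{e:four}, $y_0$ can be increased to $y_\top$, but $y_1$ cannot.

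\subsection{Reading and writing stacks}

\begin{defi}
A \emph{store} is a partial function $c$ from $\N$ to $\N$. A \emph{frame} is a pair
$(g,c)$ of a \emph{tag} $g\in\N$ and a store. A \emph{stack} is a sequence
$s=(g_1,c_1)\ldots(g_n,c_n)$ of frames, $n\ge0$. For
$s'=(g'_1,c'_1)\ldots(g'_m,c'_m)$ we define:
\begin{itemize}
\item $s\lex s'$ iff $m\le n$, $g_i=g'_i$ and $c_i\subseteq c'_i$ for $i\le m$, and
$c_i=\emptyset$ for $i>m$;
\item $s\le s'$ iff $s\lex s'$ and $m=n$.
\end{itemize}
If $s,s'$ have a $\le$-upper bound, then $s\sqcap s'$ is formed by intersecting their
stores.
\end{defi}

Fix a computable injective pairing $\langle i,j\rangle$ with positive values. For
$p\in P$ and $j\in\N$ let $p_j=p\,j\in\B^{\io\to\io}$.

\begin{defi}[reading]
At the position $d\in\N$, the function $p$ \emph{shows the bit} $b\in\{0,1\}$ if
$p_{2d+b}$ is eager and $p_{2d+1-b}$ is lazy. It \emph{stops} at $d$ if $p_{2d}$ and
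$p_{2d+1}$ are both lazy. It \emph{spells} the word $w=w_0\ldots w_{l-1}$ if it shows
$w_d$ at every $d<l$ and stops at $l$. It is \emph{readable} if it spells some word.

In this case write $w=0^{g_1}1\,0^{g_2}1\ldots0^{g_n}1\,0^e$, and let $d_i$ be the
position of the $i$-th $1$. Then $\rd(p)=(g_1,c_1)\ldots(g_n,c_n)$, where
\[ c_i(j)=k \iff p_{2d+w_d}\langle i,j\rangle=k+1 \ \text{ for all } d\le d_i. \]
\end{defi}

So an entry of a frame counts only if it is written at all positions up to the end of
that frame.

\begin{lem}\label{l:read}
Let $p$ be readable.
\begin{enumerate}[(1)]
\item If $p\le p'$, then $p'$ is readable and $\rd(p)\le\rd(p')$.
\item If $p\lex p'$, then $p'$ is readable and $\rd(p)\lex\rd(p')$.
\item If $p'$ is readable and $p\cpt p'$, then $p\sqcap p'$ is readable and
$\rd(p\sqcap p')=\rd(p)\sqcap\rd(p')$.
\item For all large $N$, $\psi_Np$ is readable with the same tags as $p$. Each store
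of $\rd(p)$ is the increasing union of the corresponding stores of the
$\rd(\psi_Np)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p$ spell $w$, of length $l$.

(1) We have $p_j\le p'_j$ for all $j$. So $p'$ also spells $w$, and the stores can
only grow.

(2) Where $p$ shows a bit, $p'$ shows the same bit or stops; and $p'$ stops at $l$.
So $p'$ spells a prefix of $w$, of length $l'$ say. The frames with $d_i<l'$ remain,
and their stores can only grow. If $l'<l$, then the eager function $p_{2l'+w_{l'}}$
lies below a lazy one, so it returns no positive number. Hence $c_i=\emptyset$ for
every frame with $d_i\ge l'$.

(3) As in (1), $p$, $p'$ and a common $\le$-upper bound spell the same word. So does
$p\sqcap p'$. Since meets are pointwise, its stores are the intersections.

(4) For $N\ge2l+1$ the function $\psi_Np$ spells $w$. Each entry of a store depends on
finitely many values of $p$.
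\end{proof}

\begin{defi}[writing]
Let $s=(g_1,c_1)\ldots(g_n,c_n)$ be a stack, $w=0^{g_1}1\ldots0^{g_n}1$, and $d_i$ as
above. We define $\overline s\in P$, with $\overline s\,\bot=\bot$, as follows. For
each position $d$ of $w$, the function $\overline s_{2d+w_d}$ has the trace
\[ \{0\mapsto0\}\ \cup\
   \{\,\langle i,j\rangle\mapsto k+1 \mid d\le d_i,\ c_i(j)=k\,\}. \]
All other $\overline s_j$ are lazy.
\end{defi}

\begin{lem}\label{l:write}
$\rd(\overline s)=s$. The map $s\mapsto\overline s$ preserves $\le$, $\lex$, and meets
of $\le$-bounded pairs.
\end{lem}

\begin{proof}
The first statement is immediate. For fixed tags, $\tr\overline s$ consists of a fixed
set of tokens, together with a separate set of tokens for each entry of a store. This
gives the statements on $\le$ and meets. For $\lex$ it remains to consider the removal
of a last frame with empty store. This replaces some functions $\{0\mapsto0\}$ by lazy
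ones and changes nothing else.
\end{proof}

\subsection{The value of a stack}

Fix a domain $Z$. The tag of a frame will name a function that turns the store into an
element of $Z$. We need two kinds of functions.

\begin{defi}
For finite $t\in Z$ and a store $c$, let $t=a_0<a_1<\ldots$ be the longest sequence of
finite elements with $c(j)=\code{a_{j+1}}$ for each of its steps. It may be finite or
infinite. Then $\ch_t(c)$ is its lub.

For finite $t<u$ in $Z$ we put $\sq_{t,u}(c)=u'\vee v'$, where:
\begin{itemize}
\item $u'=u$ if $c(0)$ is defined, and $u'=t$ otherwise;
\item $v'=v$ if $c(1)=\code v$ for a finite $v$ with $u\cpt v$ and $u\sqcap v=t$, and
$v'=t$ otherwise.
\end{itemize}
We assign tags to the symbols $\ch_t$ and $\sq_{t,u}$ in a decidable way, and use the
symbols as tags. The function named by the tag $g$ is $\gamma_g$. Unused tags name the
constant function $\bot$.
\end{defi}

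Each $\gamma_g$ is monotone from $\subseteq$ to $\le$, preserves lubs of increasing
sequences, and $\gamma_g(\emptyset)$ is finite. Moreover
$\gamma_g(c\cap c')=\gamma_g(c)\sqcap\gamma_g(c')$ whenever $c\cup c'$ is a store. For
$\ch_t$ this holds because the sequences of $c$ and $c'$ are initial segments of one
sequence, and $c\cap c'$ has the shorter of them. For $\sq_{t,u}$ it holds because at
most one $v$ is involved, and $u\sqcap v=t$.

\begin{defi}
For a stack $(g_1,c_1)\ldots(g_n,c_n)$ put $z_0=\bot$ and $z_i=\gamma_{g_i}(c_i)$. The
stack is \emph{valid} if $\gamma_{g_i}(\emptyset)\lex z_{i-1}$ for $1\le i\le n$. Its
\emph{value} is then $z_n$.

We call $p\in P$ \emph{good} if it is readable and $\rd(p)$ is valid. We define
$\pi\colon P\to Z$ by letting $\pi(p)$ be the value of $\rd(p)$ if $p$ is good, and
$\bot$ otherwise.
\end{defi}

\begin{prop}\label{p:pi}
$\pi$ is a computable morphism.
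\end{prop}

\begin{proof}
Let $p$ be good and $p\lex p'$. By Lemma~\ref{l:read}(2), $\rd(p')$ consists of the
first $m\le n$ frames of $\rd(p)$ with larger stores, and the other frames of $\rd(p)$
are empty. Let $z_i$ and $z'_i$ be the elements belonging to the two stacks. Then
$z_i\le z'_i$ for $i\le m$, so $p'$ is good. For $i>m$ we have
$z_i=\gamma_{g_i}(\emptyset)\lex z_{i-1}$. Hence
\[ \pi(p)=z_n\lex z_{n-1}\lex\ldots\lex z_m\le z'_m=\pi(p'). \]
So $\pi$ is $\lex$-monotone. If $p\le p'$, then $m=n$, so $\pi$ is also
$\le$-monotone.

Let $p\cpt p'$. If one of them is not good, then neither is $p\sqcap p'$, and
$\pi(p\sqcap p')=\bot=\pi(p)\sqcap\pi(p')$. If both are good, then by
Lemma~\ref{l:read}(3) the stack of $p\sqcap p'$ has the elements $z_i\sqcap z'_i$. It
is valid and has the value $\pi(p)\sqcap\pi(p')$.

Let $p$ be good. By Lemma~\ref{l:read}(4), and since the $\gamma_{g_i}(\emptyset)$ are
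finite, $\psi_Np$ is good for large $N$, and $\pi(p)$ is the lub of the
$\pi(\psi_Np)$. With monotonicity this gives continuity.

A finite $p$ shows bits at only finitely many positions, and its stores are finite. So
$\pi(p)$ is a finite element that can be computed from $p$.
\end{proof}

\section{The universal type}

We keep the domain $Z$ and the morphism $\pi\colon P\to Z$. To each finite $t\in Z$ we
will attach a finite set of descriptions of $t$, its probes.

\begin{defi}
The \emph{histories} are the stacks generated by the following rules.
\begin{enumerate}[(H1)]
\setcounter{enumi}{-1}
\item The stack $(\ch_\bot,\emptyset)$ is a history of $\bot$.
\end{enumerate}
Let $s$ be a history of $t$, and let $u,v$ be finite.
\begin{enumerate}[(H1)]
\item If $t<u$, we get a history of $u$ by entering $\code u$ at the first free place
of the last store of $s$.
\item If $u\lex t$ and $\code t<\code u$, then $s\,(\ch_u,\emptyset)$ is a history
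of $u$.
\item If $t<u$, then $s\,(\sq_{t,u},\{0\mapsto0\})\,(\ch_u,\emptyset)$ is a history
of $u$.
\item If $t<u$, $u\cpt v$, $u\sqcap v=t$ and $\code u<\code v$, then
$s\,(\sq_{t,u},\{1\mapsto\code v\})\,(\ch_v,\emptyset)$ is a history of $v$.
\end{enumerate}
The set of \emph{probes} of $t$ is
$\Pb(t)=\{\,\overline s\mid s\text{ is a history of }t\,\}\subseteq P$.
\end{defi}

The asymmetry between (H3) and (H4) is deliberate. A history of $u$ must not mention
the partner $v$, since $u$ may have infinitely many partners.

\begin{lem}\label{l:probes}
$\Pb(t)$ is finite and non-empty, and the histories of $t$ can be listed from $t$.
For $y\in\Pb(t)$ we have $\pi(y)=t$.
\end{lem}

\begin{proof}
By induction on the rules, a history of $t$ is valid, and its last frame is a chain
frame whose store lists, without further entries, a sequence that ends in $t$. So its
value is $t$, and $\pi(y)=t$ by Lemma~\ref{l:write}. Rules (H0) and (H1) give a history
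of every finite element.

By Lemma~\ref{l:descent}(1), each of (H1)--(H4) leads to a history of an element of
strictly greater code, and this is the greatest code of an element mentioned in the
rule. By induction on $\code t$ there are only finitely many histories of $t$, and we
can list them.
\end{proof}

\begin{lem}[Lifting Lemma]\label{l:lift}
Let $t,u,v\in Z$ be finite and $y\in\Pb(t)$.
\begin{enumerate}[(1)]
\item If $u\lex t$ and $\code t\le\code u$, then there is $y'\in\Pb(u)$ with
$y'\lex y$.
\item If $u\cpt v$ and $u\sqcap v=t$, then there are $y_u\in\Pb(u)$, $y_v\in\Pb(v)$
and $x_u,x_v\in P$ with
\[ y_u\lex x_u,\qquad y_v\lex x_v,\qquad x_u\cpt x_v,\qquad x_u\sqcap x_v\lex y. \]
\end{enumerate}
\end{lem}

\begin{proof}
Let $y=\overline s$ for a history $s$ of $t$. We use Lemma~\ref{l:write} throughout.

(1) If the codes are equal, then $u=t$ and we take $y'=y$. Otherwise we use (H2), and
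$s\,(\ch_u,\emptyset)\lex s$.

(2) By symmetry assume $\code u\le\code v$. If $t=u=v$, take $y$ for all four
elements. If $t=u<v$, rule (H1) gives $y_v\in\Pb(v)$ with $y\le y_v$; take
$x_u=y_u=y$ and $x_v=y_v$. The case $t=v<u$ is excluded by
Lemma~\ref{l:descent}(1).

There remains the case $t<u$, $t<v$. Then $u\ne v$, so $\code u<\code v$. Let
\[ s_u=s\,(\sq_{t,u},\{0\mapsto0\}),\qquad s_v=s\,(\sq_{t,u},\{1\mapsto\code v\}). \]
These stacks have a $\le$-upper bound, and
$s_u\sqcap s_v=s\,(\sq_{t,u},\emptyset)\lex s$. Take $x_u=\overline{s_u}$ and
$x_v=\overline{s_v}$. The histories given by (H3) and (H4) extend $s_u$ and $s_v$ by an
empty frame. So their probes $y_u$ and $y_v$ are extensionally below $x_u$ and $x_v$.
\end{proof}

\begin{defi}
For $h\in U$ and finite $t\in Z$ we write $h\Vdash t\mapsto k$ if $hy=k$ for all
$y\in\Pb(t)$.
\end{defi}

\begin{lem}\label{l:meet}
Let $h_1\cpt h_2$ and $t_1\cpt t_2$. If $h_1\Vdash t_1\mapsto k_1$ and
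$h_2\Vdash t_2\mapsto k_2$, then $k_1=k_2$ and
$h_1\sqcap h_2\Vdash t_1\sqcap t_2\mapsto k_1$.
\end{lem}

\begin{proof}
Let $y\in\Pb(t_1\sqcap t_2)$; there is at least one such $y$. By
Lemma~\ref{l:lift}(2) there are $x_1\cpt x_2$ with $x_1\sqcap x_2\lex y$, where $x_i$
is extensionally above a probe of $t_i$. So $h_ix_i=k_i$. The pairs $(h_1,x_1)$ and
$(h_2,x_2)$ are compatible, and application is a morphism. Therefore $k_1=k_2$ and
$(h_1\sqcap h_2)(x_1\sqcap x_2)=k_1$. By (M1), $(h_1\sqcap h_2)\,y=k_1$.
\end{proof}

\begin{thm}[Universal Type Theorem]\label{t:universal}
For every type $\si$ there are computable morphisms $\pi\colon P\to A^\si$ and
$r\colon U\to\B^\si$ with
\[ r(F\circ\pi)=F\qquad\text{for all }F\in\B^\si. \]
So every type is a computable retract of $(\io\to\io\to\io)\to\io$.
\end{thm}

\begin{proof}
Take $Z=A^\si$ in the constructions above. We define $r$ in the uncurried form
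$U\times Z\to\Nb$ by
\[ r(h,z)=k \iff h\Vdash t\mapsto k\ \text{ for some finite } t\le z. \]
Any two such $t$ are compatible. By Lemma~\ref{l:meet} with $h_1=h_2=h$, the number
$k$ is unique. We check that $r$ is a morphism.

(M1) Let $h\Vdash t\mapsto k$ with $t\le z$, and let $h\lex h'$ and $z\lex z'$. By
Lemma~\ref{l:descent}(2) there is a finite $t'$ with $t\lex t'\le z'$ and
$\code{t'}\le\code t$. By Lemma~\ref{l:lift}(1), every probe of $t'$ is extensionally
above a probe of $t$. So $h'\Vdash t'\mapsto k$, and $r(h',z')=k$.

(M2) Let $h\Vdash t\mapsto k$ with $t\le z$. As $\Pb(t)$ is finite,
$\psi_Nh\Vdash t\mapsto k$ for some $N$. So $r(\psi_Nh,t)=k$.

(M3) Let $(h_1,z_1)\cpt(h_2,z_2)$, and $h_i\Vdash t_i\mapsto k$ with $t_i\le z_i$.
Then $t_1\cpt t_2$ and $t_1\sqcap t_2\le z_1\sqcap z_2$. By Lemma~\ref{l:meet},
$r(h_1\sqcap h_2,z_1\sqcap z_2)=k$.

By Lemma~\ref{l:probes}, $F\circ\pi\Vdash t\mapsto k$ iff $Ft=k$. So
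$r(F\circ\pi,z)=k$ iff $Ft=k$ for some finite $t\le z$, that is, iff $Fz=k$.

For finite $h$ and $z$ we can list the $t\le z$ and their histories $s$. If
$h=\psi_Nh$, then $h\,\overline s=h(\psi_N\overline s)$, which we can compute. So $r$
is computable. The embedding $F\mapsto F\circ\pi$ is a computable morphism by
Proposition~\ref{p:pi} and cartesian closure.
\end{proof}

\section{Definability and full abstraction}

The retraction itself has a high order. But the embedding is only a composition with
$\pi$, and for types of high order the order of $\pi$ is \emph{lower} than that of
$\si$. This allows an induction that leaves only the elements of the third-order type
$\upsilon\to\io$ to be supplied.

\subsection{The operators}

\begin{defi}
Let $T_m$ be the finite element of $\B^{\upsilon\to\io}$ with code $m$, and $\bot$ if
there is none.

Consider the list of numbers printed by the $m$-th Turing machine. Take its longest
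initial segment that consists of the codes of a $\lex$-increasing sequence of finite
elements of $\B^{\upsilon\to\io}$. Let $E_m$ be the lub of this sequence, and $\bot$
if it is empty.

The constants $\T,\E$ have the type $\io\to\upsilon\to\io$. Their denotations send
$\bot$ to $\bot$, and $m$ to $T_m$ and $E_m$ respectively.
\end{defi}

A strict function on $\Nb$ is always a morphism, so these denotations exist. They are
computable. Every computable element of $\B^{\upsilon\to\io}$ is some $E_m$, because
from an r.e.\ directed set of finite elements one can extract a cofinal increasing
sequence effectively.

Every finite $q\in P$ is denoted by a $\Y$-free PCF-term $\widehat q$. Indeed, the
arguments $(a,\bot)$ and $(\bot,b)$ are always compatible. So $q$ is constant, or all
its tokens have a defined first component, or all have a defined second component. In
each case $q$ can be written with nested $\case$-expressions.

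The evaluation rules of PCF are extended by
\[ \frac{N\Downarrow m\qquad M\,\widehat{q_1}\Downarrow j_1\quad\ldots\quad
         M\,\widehat{q_l}\Downarrow j_l}{\T\,N\,M\Downarrow k}
   \qquad\text{if }\ \{q_1\mapsto j_1,\ldots,q_l\mapsto j_l\}\mapsto k
   \ \text{ is a token of }T_m. \]
Thus $\T\,m$ is a finite table. Each line prescribes the results of some tests and an
output. The rule for $\E$ is the same, with the tokens of the members of the sequence
that defines $E_m$. The relation $\Downarrow$ is r.e.\ and can be implemented by
dovetailing, as for the parallel or. It is single-valued by the next proposition.

\begin{prop}[adequacy]\label{p:adequacy}
For a program $M$ of PCF with $\T$ and $\E$: $M\Downarrow k$ iff $\sem M=k$.
\end{prop}

\begin{proof}
From left to right we use induction on the derivation. In the new rules, let $a\in U$
have the trace $\{q_i\mapsto j_i\}_i$. The premises give $\sem M\,q_i=j_i$ for all
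$i$, that is, $a\lex\sem M$. So the conclusion holds by (M1).

For the converse we use Plotkin's method \cite{Plotkin}, with the usual relation
between elements and closed terms. At the type $\io$, $d\lhd M$ means $d=\bot$ or
$M\Downarrow d$. At function types, $f\lhd M$ means that $d\lhd N$ implies
$fd\lhd MN$. The standard induction gives $\sem M\lhd M$ for all closed terms, provided
this holds for the constants occurring in $M$. For the constants of PCF it holds as
usual, so $q\lhd\widehat q$.

For $\E$, let $m\lhd N$, $h\lhd M$ and $E_mh=k$. Some member of the sequence for $E_m$
has a token $\{q_i\mapsto j_i\}_i\mapsto k$ at $h$. Then $hq_i=j_i$, and so
$M\,\widehat{q_i}\Downarrow j_i$ for all $i$. The rule gives $\E\,N\,M\Downarrow k$.
The argument for $\T$ is the same.
\end{proof}

\subsection{Definability}

\begin{thm}\label{t:definable}
\mbox{}
\begin{enumerate}[(1)]
\item An element of $\B$ is definable in PCF$+\E$ iff it is computable.
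\item Every finite element of $\B$ is definable in PCF$+\T$.
\end{enumerate}
In both cases the defining term can be chosen without $\Y$.
\end{thm}

\begin{proof}
(1) Definable elements are computable, since $\sem\E$ is. For the converse,
``definable'' will mean definable without $\Y$. Every computable element of the type
$\upsilon\to\io$ is definable, as $\E\,m$ for some numeral $m$.

Next we treat the type $\upsilon$. Consider the terms
\[ I=\lambda p\,q.\ p\,(q\,0\,0)\,(q\,1\,0)\ \colon\ \varrho\to\upsilon,\qquad
   I'=\lambda h\,a\,b.\ h\,(\lambda x\,y.\ \case_1\,x\,a\,b)\ \colon\ \upsilon\to\varrho. \]
We have $I'(Ip)=p$. If $h\in U$ is computable, then so is $h\circ I'$, which has the
type $\upsilon\to\io$. So $h=(h\circ I')\circ I$ is definable.

Now we use induction on the order of $\si=\si_1\to\ldots\to\si_n\to\io$. The elements
of the type $\io$ are definable, so let $n\ge1$, and let $F\in\B^\si$ be computable.
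Let $\si_{i1},\si_{i2},\ldots$ be the argument types of $\si_i$. Let $\tau$ be the type
with
\[ A^\tau=\Nb\times A^{\si_1}\times\ldots\times A^{\si_n}. \]
Define $J\colon A^\si\to\B^\tau$ by
$J(x_1,\ldots,x_n)(i,z_1,\ldots,z_n)=x_iz_i$ for $1\le i\le n$, and $\bot$ for other
$i$. This map is definable in PCF. It has a definable left inverse $L$, whose $i$-th
component sends $f$ to $\lambda z_i.\,f(i,\bot,\ldots,z_i,\ldots,\bot)$.

Take $\pi$ and $r$ from Theorem~\ref{t:universal} for the type $\tau$. Then
$G=F\circ L\circ r$ is a computable element of the type $\upsilon\to\io$, hence
definable, and
\[ F(x_1,\ldots,x_n)=G\bigl(\lambda p.\ J(x_1,\ldots,x_n)(\pi p)\bigr). \]
It remains to define the components of $\pi$. They are computable and have the types
$\varrho\to\io$ and $\varrho\to\si_{ij}$. Those of the type $\varrho\to\io=\upsilon$
are definable, as we have seen. If $\si_{ij}\ne\io$, then $\ord(\si)\ge3$ and
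\[ \ord(\varrho\to\si_{ij})=\max(2,\ord(\si_{ij}))<\ord(\si), \]
so the induction hypothesis applies.

(2) Let $F$ be finite. By (1) it is defined by a $\Y$-free term in which $\E$ occurs
only in subterms $\E\,m$ with a numeral $m$. Replace each of these by
$\T\,m'$, where $m'=\code{(\psi_NE_m)}$. As $N$ grows, the denotations of the new terms
form a $\lex$-increasing sequence with lub $F$. Since $F$ is finite, it equals one of
them.
\end{proof}

\begin{thm}[Full Abstraction Theorem]\label{t:fa}
$\B$ is fully abstract for PCF$+\T$ and for PCF$+\E$. That is, for terms $M,N$ of the
same type in one of these languages, with $\lop$ taken in that language,
\[ M\lop N \iff \sem M\rho\lex\sem N\rho\ \text{ for all environments }\rho. \]
\end{thm}

\begin{proof}
From right to left this follows from the monotonicity of contexts and
Proposition~\ref{p:adequacy}. For the converse we abstract the free variables and
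assume that $M,N$ are closed, of type $\si$. If $\sem M\not\lex\sem N$, then by (M2)
there is a finite $(a_1,\ldots,a_n)\in A^\si$ on which $\sem M$ returns some $k$ and
$\sem N$ does not. By Theorem~\ref{t:definable} the $a_i$ are denoted by terms $A_i$.
By Proposition~\ref{p:adequacy} the context $[\;]\,A_1\ldots A_n$ refutes $M\lop N$.
\end{proof}

\section{Berry's conjectures hold for the extended language}

By Theorem~\ref{t:fa}, PCF$+\T$ has an order-extensional fully abstract cpo-model that
consists of bidomains. This is the statement of Berry's first conjecture, for the
extended language. The second holds in the strong form that M\"uller
\cite[Section~8]{Mueller} proved for unary PCF: one term serves for all stable
approximations of its denotation. The same proof applies to PCF$+\E$.

\begin{thm}\label{t:berry}
For terms of PCF$+\T$, $M\prec N$ implies $\sem M\le\sem N$. Conversely, for every
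finite $b\in\B^\si$ there is a $\Y$-free $\beta$-normal term $N$ with $\sem N=b$, such
that every $a\le b$ is the denotation of a term $M\prec N$.
\end{thm}

\begin{proof}
The first statement holds because contexts denote morphisms and $\bot$ is least for
$\le$.

Let $\theta_1,\ldots,\theta_n$ be the tokens of $b$. For $x\in\Nb^{\,n}$ let $Hx$ be
the greatest $a\le b$ with $\tr a\subseteq\{\theta_j\mid x_j=0\}$. It exists because
compatible joins are unions of traces. The map $H$ is $\le$-monotone, and it preserves
meets because compatible meets are intersections of traces. It depends only on which
$x_j$ are $0$, and its values are stably below $b$. So $H$ is a morphism, and a finite
one.

By Theorem~\ref{t:definable}(2), $H$ is denoted by a $\Y$-free term
$\lambda x_1\ldots x_n.\,K$, and we may take $K$ in $\beta$-normal form. Let $N$ be $K$
with $0$ substituted for all $x_j$. For $a\le b$, let $M$ be $K$ with $0$ substituted
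for $x_j$ if $\theta_j\in\tr a$, and $\bot$ otherwise. Then $\sem N=b$, $\sem M=a$ and
$M\prec N$.
\end{proof}

\section{The type orders cannot be lowered}

Both counter-examples of this section are built from the four functions
$y_0,y_1,y_2,y_\top$ of Example~\ref{e:four}.

\subsection{Second-order operators do not suffice}

Let $\mathcal C$ be any set of new constants of order at most $2$, each with a
denotation in $\B$. We allow any operational semantics of PCF$+\mathcal C$ for which
$\B$ is adequate. Consider the following terms of pure PCF, where $f\colon\io\to\io$:
\begin{align*}
F_0&=\lambda f.\ \case_0\,(f\,0)\,(\case_1\,(f\,1)\,\bot\,0),\\
F_1&=\lambda f.\ \case_0\,(f\,0)\,(\case_2\,(f\,2)\,(\case_0\,(f\,\bot)\,1)\,\bot\,0),\\
K&=\lambda s.\ \case_0\,(s\,F_0)\,(\case_1\,(s\,F_1)\,\bot\,0).
\end{align*}
We use the same names for their denotations. The traces of the first two are
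\[ \tr F_0=\{y_1\mapsto0\},\qquad \tr F_1=\{y_2\mapsto0,\ y_\top\mapsto1\}. \]

The intuition: $F_0$ and $F_1$ have no upper bound in $\B$, so the model can separate
them. But they are bounded by the test that returns $0$ on eager and $1$ on lazy
functions, a variant of Paolini's $\mathsf{strict?}$. This test is not
$\lex$-monotone. A second-order operator can only vary \emph{numbers} inside the
argument of the test, and in this way it cannot discover the defect.

\begin{thm}\label{t:second}
$\sem K\ne\bot$, but $K$ and $\bot$ are observationally equivalent in
PCF$+\mathcal C$. So $\B$ is not even equationally fully abstract for this language.
\end{thm}

\begin{proof}
An upper bound of $F_0$ and $F_1$ would return $0$ on $y_1$ and $y_2$ and $1$ on
$y_\top$. By Example~\ref{e:four} this is impossible. So we can define $S(F)=i$ iff
$F_i\lex F$, for $i=0,1$. This function satisfies (M1)--(M3), and $KS=0$. Hence
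$\sem K\ne\bot$.

\smallskip
\emph{Claim: $Ks=\bot$ for every $s$ that is definable in PCF$+\mathcal C$.}

For $m\ge0$ we define a set $R^\si_m$ of pairs of morphisms $\Nb^{\,m}\to\B^\si$. For
$m\le n$ we regard a morphism on $\Nb^{\,m}$ as one on $\Nb^{\,n}$ that ignores the new
arguments.
\begin{itemize}
\item $(f_0,f_1)\in R^\io_m$ iff some morphism is extensionally above both.
\item $(f_0,f_1)\in R^{\si\to\tau}_m$ iff for all $n\ge m$ and $(x_0,x_1)\in R^\si_n$
we have $(f_0\cdot x_0,f_1\cdot x_1)\in R^\tau_n$. Here $(f\cdot x)v=(fv)(xv)$.
\end{itemize}
This is a Kripke logical relation. It contains $(\bot,\bot)$ and is closed under
directed lubs; at the type $\io$ this follows from bounded completeness. So every
closed term is related to itself, if this holds for the constants.

Let $(f_0,f_1)\in R^\si_m$, where $\si$ has order at most $1$ and $l$ arguments. If we
apply the pair to the last $l$ projections of $\Nb^{\,m+l}$, we see that some morphism
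$g\colon\Nb^{\,m}\to\B^\si$ is above $f_0$ and $f_1$. Now let $c$ be a constant of
order at most $2$, applied to related arguments. By monotonicity, $c$ applied to such
bounds $g$ is a bound of the two results. So all constants are related to themselves.

Next we show $(F_0,F_1)\in R_0$. Let $(f_0,f_1)\in R^{\io\to\io}_n$, with a bound $g$.
Define $d\colon\Nb^{\,n}\to\Nb$ by
\[ dv=0\ \text{ if $gv$ is eager},\qquad dv=1\ \text{ if $gv$ is lazy},\qquad
   dv=\bot\ \text{ otherwise}. \]
On $\Nb^{\,n}$ the two orders coincide. So $v\lex v'$ implies $gv\le gv'$, and $d$
satisfies (M1). It satisfies (M2) because every $v$ is finite, and (M3) because $g$
preserves compatible meets. From the traces we read off
$F_i(f_iv)\lex F_i(gv)\lex dv$ for $i=0,1$. So $d$ is the required bound.

For definable $s$ it follows that $sF_0$ and $sF_1$ are bounded in $\Nb$. They cannot
be $0$ and $1$, which proves the claim.

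\smallskip
Finally we pass from arguments to contexts. Let $\approx$ be equality at the type
$\io$, and let $f\approx g$ iff $fx\approx gy$ for all \emph{definable} $x\approx y$.
All elements of $\Nb$ are definable, so $\approx$ is equality at types of order at most
$1$. Hence every constant of order at most $2$ is related to itself. The relation
contains $(\bot,\bot)$ and is closed under directed lubs. By induction on terms, with
related definable environments, every closed term is related to itself. By the claim,
$K\approx\bot$. For a program context $C[\;]$, apply this to the closed term
$\lambda z.\,C[z]$. We get $\sem{C[K]}=\sem{C[\bot]}$.
\end{proof}

\subsection{No first-order type is universal}

\begin{thm}\label{t:first}
In $\B$, the type $(\io\to\io)\to\io$ is not a retract of any type of order at
most $1$.
\end{thm}

\begin{proof}
For $i\in\{0,1,2,\top\}$ let $G_i$ return $0$ on the functions $f\sqsupseteq y_i$, and
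$\bot$ on all others. Then $\tr G_i=\{y_i\mapsto0\}$ for $i\ne0$, and
$\tr G_0=\{y_0\mapsto0,\ y_\top\mapsto0\}$. We have $G_\top\le G_0$. For $i=1,2$ the
elements $G_i$ and $G_\top$ are compatible, with meet $\bot$. By
Example~\ref{e:four}, $G_0$ is the $\lex$-lub of $G_1$ and $G_2$.

Suppose $e$ is an embedding into a type of order at most $1$, with a morphism $r$ such
that $r\circ e$ is the identity. Put $g_i=eG_i$. At such a type every subset of a trace
is a trace. Let $g\le g_0$ consist of the tokens $a\mapsto k$ of $g_0$ with $a\le a'$
for some token $a'\mapsto k$ of $g_1$ or $g_2$. As $g_1,g_2\lex g_0$, we have
$g_1,g_2\lex g$. So $G_0\lex rg\le G_0$, that is, $rg=G_0$. Both $g$ and $g_\top$ are
stably below $g_0$, and therefore
\[ r(g\sqcap g_\top)=G_0\sqcap G_\top=G_\top. \]
Let $a\mapsto k$ be a token of $g\sqcap g_\top$. It is a token of $g_\top$, and
$a\le a'$ for a token $a'\mapsto k$ of some $g_i$, $i\in\{1,2\}$. Since
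$g_i\cpt g_\top$, both tokens belong to one trace, so $a=a'$. Thus $a\mapsto k$ is a
token of $g_i\sqcap g_\top=e\bot$. This shows $g\sqcap g_\top\le e\bot$. Applying $r$
gives $G_\top=\bot$, a contradiction.
\end{proof}

\section{Outlook}

In terms of type orders the picture is now complete. Berry's model has a universal
type of order $2$ and none of order $1$. Its finite elements are all definable from
those of order $3$, but not from those of order at most $2$.

The main question left is whether the family of tables $T_m$ can be replaced by
finitely many of its members, in the way that the parallel or generates the finite
elements of the continuous model. By Theorem~\ref{t:second}, one of them would have to
separate $F_0$ from $F_1$.

Our retraction uses the shape of the types only through Theorem~\ref{t:basic} and the
Descent Lemma, and it applies to spaces of functions into $\Nb$. It would be
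interesting to know which other bidomains, for instance which of those given by the
bistructures of \cite{CPW}, are retracts of $U$.

Finally, Berry's conjectures fail for PCF and hold for PCF$+\T$. One can ask how much
of $\T$ is needed for this. Is there an order-extensional extension of PCF, with a fully
abstract model of stable functions smaller than $\B$, for which both conjectures hold
at all types?

\end{document}
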